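\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Id}{\boldsymbol{1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\qed}{\hfill $\square$ \smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}

\begin{document}

\begin{center}
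{\large \bf Symmetry Groups of Flat Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
We study the affine symmetries of closed flat manifolds. We show that every
finite group is the full symmetry group of such a manifold, in every
sufficiently large dimension, which answers a question of Szczepa\'nski. More
generally, we characterize all outer automorphism groups of Bieberbach groups,
by means of the unit groups of orders that centralize finite subgroups of
$\GL(n,\ZZ)$. For virtually solvable groups, Dirichlet's unit theorem makes
the answer explicit. For instance, exactly $13$ of the $17$ plane
crystallographic groups occur.
\end{abstract}

\vspace{5mm}

\section*{Introduction}

Closed flat manifolds are the quotients of flat tori by finite groups of
isometries that act freely. Their fundamental groups, the Bieberbach groups,
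are the torsion-free crystallographic groups. While the $n$-torus has all its
translations and all of $\GL(n,\ZZ)$ as affine symmetries, few of these need
descend to a quotient $M$. If the fundamental group $\Gamma$ of $M$ has
trivial centre, the group $\Aff(M)$ of affine symmetries is discrete and
isomorphic to the outer automorphism group $\Out(\Gamma)$, see
\cite{CV,Charlap}.

It is natural to ask which groups arise in this way. In hyperbolic geometry,
Belolipetsky and Lubotzky \cite{BL} proved that every finite group is the
isometry group of a closed manifold of any given dimension $n\ge 2$. The flat
counterpart is one of the problems posed by Szczepa\'nski \cite{S06}: which
finite groups are outer automorphism groups of Bieberbach groups with trivial
centre? There are criteria for $\Out(\Gamma)$ to be finite \cite{S96} or
virtually polycyclic \cite{MS}, but prescribing the group has proved
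difficult. Early examples are in \cite{HS}. The trivial group was first
realized by Waldm\"uller \cite{Wald}, in dimension $141$. Lutowski \cite{Lut}
then obtained the cyclic group of order $3$ and all symmetric groups. If
torsion is allowed, the trivial group occurs in every dimension $n\ge 2$
\cite{LS}. To our knowledge, only special families of finite groups have been
realized so far.

For a single toral automorphism with simple spectrum, Baake and Roberts
\cite{BR} determined the symmetry group by reading its centralizer as a group
of units, to which Dirichlet's theorem applies. They also reduced the affine
symmetries to a congruence for the translation part. We apply this point of
view to the holonomy group of a flat manifold. The units describe those
symmetries that cannot be avoided, and the congruence tells us which
representations must be excluded if no translation is to survive. All other
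symmetries can then be removed.

The aim of this article is to solve the realization problem along these lines.
We prove that {\em every\/} finite group equals $\Aff(M)$ for a closed flat
manifold $M$, on which it acts freely, in every sufficiently large dimension
(Theorem \ref{finite}). This is a special case of a characterization of all
groups $\Out(\Gamma)$, finite or not (Theorem \ref{main}). Among virtually
Abelian groups, there is an arithmetic obstruction, which we determine
completely (Theorem \ref{solv}). Waldm\"uller's example, which was found with
the help of a computer, is used as a building block. No further machine
computation is needed.

Section \ref{ground} fixes the notation and lists the results that we quote.
Section \ref{core} contains the constructions and the three theorems. In
Section \ref{further}, we comment on matrix groups, on orbifolds, and on some
remaining questions.

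\section{Preparing the ground}\label{ground}

Throughout, $N\rtimes G$ is a semi-direct product with normal subgroup $N$,
and $c_g$ denotes conjugation by $g$. We write $C_p$ for the cyclic group of
order $p$, and $\Sym(X)$ or $\Sym(r)$ for symmetric groups. Rational modules
are finite-dimensional, and groups act on them through finite quotients, so
they are semi-simple.

\subsection{Flat manifolds and their symmetries}

Let $\Delta$ be finitely generated and virtually Abelian, and let $A$ be a
free Abelian normal subgroup of finite index. Conjugation makes
$$ V(\Delta) \; := \; \QQ\otimes A $$
a $\Delta$-module. It does not depend on the choice of $A$, and every
automorphism of $\Delta$ acts on it and permutes its simple submodules.

A {\em Bieberbach group\/} is a finitely generated, virtually Abelian,
torsion-free group $\Gamma$. We admit the trivial group. The kernel
$L(\Gamma)$ of the action on $V(\Gamma)$ is free Abelian, and is a lattice in
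$V(\Gamma)$. Its rank is the {\em dimension\/} of $\Gamma$, and
$H=\Gamma/L(\Gamma)$ is the {\em point group}, or holonomy group. A choice of
basis makes $H$ a finite subgroup of $\GL(n,\ZZ)$. Let $(t,g)$ stand for the
affine map $x\mapsto gx+t$. The following is classical, see \cite{Charlap}.

\begin{fact}\label{bieb}
Let $\Gamma$ be a Bieberbach group with lattice $\ZZ^n$ and point group $H$.
\begin{itemize}
\item[$(a)$] $\Gamma$ can be realized as a group of affine maps $(t,h)$, with
 $h\in H$ and $t\in |H|^{-1}\ZZ^n$, whose translation subgroup is $\ZZ^n$.
 Then $M=\RR^n/\Gamma$ is a closed flat manifold, and all closed connected
 flat manifolds arise in this way.
\item[$(b)$] Every automorphism of $\Gamma$ is conjugation by some $(t,g)$,
 where $t\in\QQ^n$ and where $g\in\GL(n,\ZZ)$ normalizes $H$.
\item[$(c)$] The centre of $\Gamma$ consists of the lattice vectors fixed by
 $H$. If it is trivial, $\Aut(\Gamma)$ is the affine normalizer of $\Gamma$,
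 and $\Aff(M)\simeq\Out(\Gamma)$. \qed
\end{itemize}
\end{fact}

Our building block is the group constructed in \cite{Wald}.

\begin{fact}\label{wald}
There is a Bieberbach group $\Pi$ of dimension $141$, with the Mathieu group
$M_{11}$ as its point group, such that the centre of\/ $\Pi$ and\/ $\Out(\Pi)$
are both trivial. \qed
\end{fact}

The symbol $\Pi$ keeps this meaning from now on. About $M_{11}$, we only use
that it is simple, has order $2^4\cdot 3^2\cdot 5\cdot 11$, and has a
$2$-transitive action on $12$ points \cite{DM}. We also need Frucht's theorem
\cite{Frucht}.

\begin{fact}\label{frucht}
Every finite group is the automorphism group of a finite connected simple
graph with at least two vertices. \qed
\end{fact}

\subsection{Centralizers and units}

For a finite subgroup $H\subset\GL(n,\ZZ)$, let $\cS(H)$ and $\cN(H)$ be its
centralizer and its normalizer in $\GL(n,\ZZ)$, and put
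$$ \cS_m(H) \; := \; \{\, u\in\cS(H) \mid u\equiv\Id \bmod m \,\}\, ,
   \qquad m\ge 3\, . $$
This is a normal subgroup of finite index in $\cN(H)$. By Minkowski's lemma,
the identity is the only matrix of finite order that is congruent to $\Id$
modulo some $m\ge3$. So $\cS_m(H)$ is torsion-free, and we may also view it as
a subgroup of $\cN(H)/H$.

The rational matrices that commute with $H$ form a semi-simple algebra
$\cC(H)$, and $\cS(H)$ is the unit group of the order of integer matrices in
it. This is the analogue of the description in \cite{BR}. Any two orders in
$\cC(H)$ have commensurable unit groups. The centre $\cZ(H)$ of $\cC(H)$ is a
product of character fields, hence of Abelian number fields.

\begin{fact}\label{central}
If $\cS(H)$ is virtually solvable, $\cS(H)\cap\cZ(H)$ has finite index in
$\cS(H)$. \qed
\end{fact}

Indeed, the central units and the units of reduced norm one together generate
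a subgroup of finite index. In each simple factor, the latter form a group
that is either finite or Zariski dense in a non-trivial semi-simple group, see
\cite{Borel,Kleinert}.

Next, let $\cZ$ be a finite product of number fields, with maximal order
$\OO_{\cZ}$. Let $I$ be the set of its factors, and $J$ the set of their
Archimedean places. There is an obvious surjection $J\to I$. The logarithmic
embedding commutes with automorphisms, and rational modules that are
isomorphic over $\RR$ are isomorphic over $\QQ$. Dirichlet's unit theorem
\cite{Neukirch} therefore takes the following form.

\begin{fact}\label{dirichlet}
For any group that acts on $\cZ$ by ring automorphisms, the module
$\QQ\otimes\OO_{\cZ}^{\times}$ is isomorphic to the kernel of the map
$\QQ[J]\to\QQ[I]$ of permutation modules. \qed
\end{fact}

Finally, we quote a theorem of Chevalley \cite{Chev}.

\begin{fact}\label{chevalley}
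Let $K$ be a number field. Every subgroup of finite index in $\OO_K^{\times}$
contains, for some positive integer $m$, all units that are congruent to $1$
modulo $m$. \qed
\end{fact}

\section{Bieberbach groups with prescribed symmetries}\label{core}

\subsection{A necessary condition}

Let us say that a group $\Delta$ is of {\em congruence type\/} if there are a
finite group $H\subset\GL(n,\ZZ)$, with $n\ge 0$, and a homomorphism
\begin{equation}\label{theta}
   \theta : \; \Delta \longrightarrow \cN(H)/H
\end{equation}
that maps some normal subgroup $\Delta_0$ of finite index in $\Delta$
isomorphically onto $\cS_m(H)$, for some $m\ge 3$. The choice $n=0$ shows that
all finite groups are of congruence type. The next observation is implicit in
the description of $\Out(\Gamma)$ in \cite{CV}.

\begin{lemma}\label{necessary}
If $\Gamma$ is a Bieberbach group, $\Out(\Gamma)$ is of congruence type, with
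$H$ the point group of $\Gamma$.
\end{lemma}

{\sc Proof}: Realize $\Gamma$ as in Fact \ref{bieb}, put $k=|H|$, and let
$\theta$ be given by the linear part. If $(t,g)$ normalizes $\Gamma$, then
$(\Id-h)t\in k^{-1}\ZZ^n$ for all $h\in H$. Let $\bar{t}$ be the average of
the vectors $ht$. Summation gives $t-\bar{t}\in k^{-2}\ZZ^n$, and translation
by $\bar{t}$ commutes with $\Gamma$. So every automorphism comes from a map
$(t,g)$ with $t\in k^{-2}\ZZ^n$. In particular, $\theta$ has finite kernel.

Put $m=3k^2$. The linear maps $(0,u)$ with $u\in\cS_m(H)$ normalize $\Gamma$.
Their classes form a subgroup $\Delta_0$ of $\Out(\Gamma)$ that is mapped
isomorphically onto $\cS_m(H)$, and thus has finite index. With
$u'=gug^{-1}\in\cS_m(H)$, we have
$$ (t,g)\,(0,u)\,(t,g)^{-1} \; = \; \bigl((\Id-u')t,\,u'\bigr) $$
and $(\Id-u')t\in\ZZ^n$. Hence $\Delta_0$ is normal. \qed

We shall prove the converse in two steps. First, we embed a given group of
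congruence type into some $\Out(\Gamma)$, with finite index. Then we remove
the surplus.

\subsection{Free actions without additional units}

Torsion is usually removed from a crystallographic group by adding induced
lattices, as in \cite{AK}. In general, this creates infinitely many new units,
which we must avoid.

Call a rational module {\em non-primary\/} if it has no simple constituent on
which the group acts through a quotient of prime power order, the order $1$
included. In particular, it has no fixed vector other than $0$. The reason for
this notion will become clear in Lemma \ref{saturate}. Call a module {\em
rigid\/} if it is non-primary and the orders in its endomorphism algebra have
finite unit groups. Three rules follow directly from the definitions.
\begin{itemize}
\item[(R1)] A non-primary, absolutely simple module is rigid.
\item[(R2)] A module that is non-primary (rigid) for a subgroup is non-primary
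  (rigid).
\item[(R3)] A direct sum of rigid modules is rigid, provided no two of them
  have a simple constituent in common.
\end{itemize}
A Bieberbach group $\Gamma$ is called rigid if $V(\Gamma)$ is. By (R3), direct
products of rigid groups are rigid. The group $\Pi$ is rigid: its module is
non-primary because $M_{11}$ is simple and fixes no non-zero vector, and the
centralizer of its point group is finite by Lemma \ref{necessary}.

For a prime $p$, a {\em $p$-block\/} is a Bieberbach group $B_p$ together with
an epimorphism $\chi:B_p\to C_p$ whose kernel is rigid.

\begin{lemma}\label{induce}
Let $Q$ be a finite group, and let $P$ be a set of primes for which blocks
exist. Then there is an epimorphism $B\to Q$, with a rigid Bieberbach group as
its kernel, such that no element of $B$ has its order in $P$.
\end{lemma}

{\sc Proof}: Let $C\subset Q$ be a subgroup of order $p\in P$, which we
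identify with $C_p$. Choose representatives $q_1=1,q_2,\dots,q_r$ of its left
cosets. Writing $q\,q_i=q_{j}\,z_i$, with $j=q(i)$ and $z_i\in C$, gives the
standard embedding of $Q$ into $C^{\,r}\rtimes\Sym(r)$, see \cite{DM}. Let
$B_C$ be the preimage of $Q$ in $B_p^{\,r}\rtimes\Sym(r)$. It maps onto $Q$,
with the rigid kernel $(\ker\chi)^r$.

On the stabilizer of the index $1$, the first coordinate is a homomorphism to
$B_p$. An element of $B_C$ above a generator $q$ of $C$ lies in this
stabilizer, and $\chi$ maps its first coordinate to $q\neq1$. As $B_p$ is
torsion-free, such an element has infinite order.

Let $B$ be the fibre product over $Q$ of all the groups $B_C$. The kernel of
$B\to Q$ is a product of rigid Bieberbach groups. An element of order $p\in P$
would therefore lie above a generator of one of the subgroups $C$, which we
have just excluded. \qed

\begin{lemma}\label{blocks}
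A $p$-block exists for every prime $p$. There is a $2$-block of dimension
$403$.
\end{lemma}

{\sc Proof}: Put $\Lambda_r=\ZZ^r/\ZZ(1,\dots,1)$. The sum of the coordinates
defines a permutation invariant epimorphism $s:\Lambda_r\to\ZZ/r\ZZ$. For a
$2$-transitive group of degree $r$, the module $\QQ\otimes\Lambda_r$ is
absolutely simple.

Let $p\in\{2,3\}$. We let $\Pi$ act on $\Lambda_{12}$ through $M_{11}$ and set
$$ B_p \; = \; (\Lambda_{12}\otimes\Lambda_{12})\rtimes(\Pi\times\Pi)\, . $$
This is a Bieberbach group of dimension $121+2\cdot141=403$. Define $\chi$ to
be trivial on $\Pi\times\Pi$, and by $\chi(a\otimes b)=s(a)s(b) \bmod p$ on
the lattice. Then $V(\ker\chi)$ is the sum of $V(\Pi\times\Pi)$ and an
absolutely simple module on which both copies of $M_{11}$ act non-trivially.
It is rigid by (R1) and (R3).

Now let $p\ge5$, and assume that blocks exist for all smaller primes. Lemma
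\ref{induce} gives an epimorphism $B'\to\Sym(p)$, with a rigid Bieberbach
group $B'_0$ as its kernel, such that $B'$ has no element of prime order less
than $p$. For the prime $p$ itself, we use the cycles of the complete graph,
in a variant of the construction in \cite{AL}. Define
$\partial:\bigwedge^2\ZZ^p\to\ZZ^p$ by $\partial(e_i\wedge e_j)=e_j-e_i$, and
put
$$ B'' \; = \; \bigl\{\, (z,\sigma)\in
   {\textstyle\bigwedge^2}\ZZ^p\rtimes\Sym(p) \;\big|\;
   \partial z=e_{\sigma(1)}-e_1 \,\bigr\}\, . $$
This is a subgroup that maps onto $\Sym(p)$, with kernel $\ker\partial$.

Suppose that $(z,\sigma)\in B''$ has order $p$. Then $\sigma$ is a $p$-cycle
and $\sum_{i=0}^{p-1}\sigma^i z=0$. Relabel the points by $\ZZ/p\ZZ$ so that
$\sigma(i)=i+1$. Let $f(e_i\wedge e_j)$ be the representative of $j-i$ in the
interval $(-p/2,p/2)$. As $p$ is odd, this defines a $\sigma$-invariant
homomorphism $f:\bigwedge^2\ZZ^p\to\ZZ$. The condition on $\partial z$ gives
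$f(z)\equiv1 \bmod p$, whereas $pf(z)=f(\sum_i\sigma^i z)=0$. So $B''$ has no
element of order $p$.

The fibre product $T$ of $B'$ and $B''$ over $\Sym(p)$ is torsion-free.
Indeed, the kernel of $T\to\Sym(p)$ is torsion-free, so an element of prime
order would have the same order in $\Sym(p)$, in $B'$ and in $B''$. Set
$B_p=\Lambda_p\rtimes T$, with $\chi=s$ on $\Lambda_p$ and $\chi$ trivial on
$T$. Then
$$ V(\ker\chi) \; \simeq \; W\oplus{\textstyle\bigwedge^2}W\oplus V(B'_0)\, ,
   \qquad W=\QQ\otimes\Lambda_p\, . $$
The first two summands are absolutely simple $\Sym(p)$-modules
\cite[Prop.\ 3.12]{FH}. Since $p\ge5$, they are faithful and have different
dimensions. The subgroup $B'_0$ acts trivially on them, and without non-zero
fixed vectors on the third summand. By (R1)--(R3), $\ker\chi$ is rigid. \qed

Taking for $P$ the set of all primes in Lemma \ref{induce}, we obtain

\begin{prop}\label{cover}
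Every finite group is the quotient of a Bieberbach group by a rigid normal
subgroup. \qed
\end{prop}

\subsection{Removing unwanted symmetries}

The idea is to encode a graph in a wreath product. Encoding graphs is a
familiar device in realization problems; for the corresponding problem about
outer automorphisms of finite groups, see \cite{Sambale}.

Let $G$ be a Bieberbach group that acts on a finite set $X$. Then $G$ permutes
the factors $\Pi_x$ of $\Pi^X$, and $\Pi^X\rtimes G$ is again a Bieberbach
group. We have
\begin{equation}\label{wreath-V}
\begin{split}
  V(\Pi^X\rtimes G) \; &= \; V(\Pi)^X\oplus V(G)\, , \\
  L(\Pi^X\rtimes G) \; &= \; L(\Pi)^X\times
      \{\, t\in L(G)\mid t \mbox{ acts trivially on } X \,\}\, .
\end{split}
\end{equation}
The group $\Pi^X$ acts trivially on $V(G)$ and fixes no non-zero vector of
$V(\Pi)^X$. So every simple submodule lies in one of these two summands.

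Call $\varphi\in\Aut(G)$ and $\pi\in\Sym(X)$ {\em compatible\/} if
$\pi(gx)=\varphi(g)\pi(x)$ for all $g\in G$ and $x\in X$. Such a pair defines
an automorphism $[\varphi,\pi]$ of $\Pi^X\rtimes G$, which permutes the
factors by $\pi$ and acts on $G$ by $\varphi$.

\begin{lemma}\label{wreath}
An automorphism of\/ $\Pi^X\rtimes G$ that preserves $V(\Pi)^X$ can be written
uniquely as $c_b\circ[\varphi,\pi]$, with $b\in\Pi^X$ and a compatible pair
$\varphi,\pi$.
\end{lemma}

{\sc Proof}: We first check that
\begin{equation}\label{aut-power}
   \Aut(\Pi^X) \; = \; \Pi^X\rtimes\Sym(X)\, ,
\end{equation}
which is also how the symmetric groups are obtained in \cite{Lut}. In a direct
decomposition of $\Pi$ into two factors, one factor has trivial point group,
as $M_{11}$ is simple. This factor is central, hence trivial. Now let
$\Pi^X=D\times D'$. Since the centre is trivial, $D$ and $D'$ are each other's
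centralizers, and so each of them is a product of subgroups of the $\Pi_x$.
As $\Pi_x$ is indecomposable, it lies in $D$ or in $D'$. The $\Pi_x$ are
therefore the only indecomposable direct factors, and every automorphism
permutes them. Together with Fact \ref{wald}, this gives (\ref{aut-power}).

Let $\alpha$ be an automorphism as in the statement. Since $G$ is
torsion-free, $\Pi^X$ consists of the elements that have a positive power in
$L(\Pi)^X$. So $\alpha$ preserves $\Pi^X$, and induces some $\varphi\in\Aut(G)$.
By (\ref{aut-power}), there is a unique $b$ such that $c_b^{-1}\circ\alpha$
acts on $\Pi^X$ as a permutation $\pi$. For $g\in G$, write
$(c_b^{-1}\circ\alpha)(g)=b_g\,\varphi(g)$ with $b_g\in\Pi^X$. This element
acts on $\Pi^X$ as the permutation $\pi g\pi^{-1}$. By (\ref{aut-power})
again, $b_g=1$, and $\varphi,\pi$ are compatible. \qed

\begin{prop}\label{cut}
Let $\Gamma$ be a Bieberbach group, let $\psi:\Gamma\to E$ be a homomorphism
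to a finite group, and put
$$ \cA \; = \; \{\, (\varphi,e)\in\Aut(\Gamma)\times E \mid
      \psi\circ\varphi=c_e\circ\psi \,\}\, . $$
For every sufficiently large $k$, there is a Bieberbach group $\Theta$ of
dimension $141\,k$, with an action of $E$, such that
$\Gamma^*=\Theta\rtimes\Gamma$ satisfies
$$ \Aut(\Gamma^*) \; = \; \Theta\rtimes\cA\, . $$
Here, $\Gamma$ acts on $\Theta$ through $\psi$, the elements of $\Theta$ act
on $\Gamma^*$ by conjugation, and $(\varphi,e)$ acts by $e$ on $\Theta$ and by
$\varphi$ on $\Gamma$.
\end{prop}

{\sc Proof}: Choose a prime $\ell>\dim\Gamma+141\,|E|$ and put
$\Omega=L(\Pi)/\ell L(\Pi)$. Since $\ell$ does not divide $|M_{11}|$, the
Schur--Zassenhaus theorem gives $\Pi/\ell L(\Pi)\simeq\Omega\rtimes M_{11}$.
Thus $\Pi$ acts on $\Omega$ by affine maps, with $L(\Pi)$ acting by
translations. The sum of the elements of $M_{11}$ annihilates $L(\Pi)$, so
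$M_{11}$ fixes no non-zero vector of $\Omega$. A permutation of
$\Omega\times\Omega$ that commutes with $\Pi\times\Pi$ is a translation by a
fixed vector, and hence the identity.

Take a finite simple graph without isolated vertices whose automorphism group
is $E$, and let $Y$ be its vertex set. The group $\Pi^Y\rtimes E$ acts on
$Y\times\Omega$, where $\Pi_y$ moves $\{y\}\times\Omega$ only. It thus acts on
$$ X \; = \; \bigl\{\, \{(y,a),(y',a')\} \;\big|\;
      \{y,y'\} \mbox{ is an edge},\ a,a'\in\Omega \,\bigr\}\, . $$
The orbits of $\Pi^Y$ on $X$ are the sets
$X_{\varepsilon}\simeq\Omega\times\Omega$ that belong to the edges
$\varepsilon$. The factor $\Pi_y$ acts non-trivially on $X_{\varepsilon}$ if
and only if $y\in\varepsilon$. We define
$$ \Theta=\Pi^X\rtimes\Pi^Y\, , \qquad \Gamma_1=\Pi^Y\rtimes\Gamma\, ,
   \qquad \Gamma^*=\Theta\rtimes\Gamma=\Pi^X\rtimes\Gamma_1\, . $$
The elements of $\Theta\rtimes\cA$ act as automorphisms of $\Gamma^*$. Let
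$\alpha$ be an arbitrary automorphism.

First, $\alpha$ preserves $V(\Pi)^X$. By (\ref{wreath-V}), the simple
submodules of $V(\Gamma_1)$ have dimension less than $\ell$, because the
orbits of $\Gamma$ on $Y$ have at most $|E|$ points. On the other hand, a
non-zero submodule of $V(\Pi)^X$ meets some summand $V(\Pi_x)$ non-trivially,
as one sees by applying $g-1$ for a suitable $g\in\Pi_x$. It then meets all
summands in the orbit of $x$, and has dimension at least $|\Omega|^2>\ell$. So
$V(\Pi)^X$ is the sum of the simple submodules of $V(\Gamma^*)$ of dimension
greater than $\ell$, and is invariant. By Lemma \ref{wreath}, after
composition with conjugation by an element of $\Pi^X$, we have
$\alpha=[\beta,\sigma]$, where $\beta\in\Aut(\Gamma_1)$ and $\sigma\in\Sym(X)$
are compatible.

Next, $\beta$ preserves $V(\Pi)^Y$. Let $W$ be a simple submodule of
$V(\Gamma_1)$. If $W\subset V(\Gamma)$, then $W\cap L(\Gamma_1)$ lies in the
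kernel of $\psi$ by (\ref{wreath-V}), and acts trivially on $X$. If
$W\subset V(\Pi)^Y$, then $W\cap L(\Gamma_1)$ contains a primitive vector of
$L(\Pi)^Y$. This vector is not divisible by $\ell$, and acts non-trivially on
$X$ because no vertex is isolated. By compatibility, $\beta$ preserves the
kernel of the action on $X$, and hence the distinction between the two cases.
By Lemma \ref{wreath}, after a further conjugation by an element of $\Pi^Y$,
we have $\beta=[\varphi,\pi]$ with $\varphi\in\Aut(\Gamma)$ and
$\pi\in\Sym(Y)$.

Now $\sigma$ permutes the orbits of $\Pi^Y$. The factors that act
non-trivially on $\sigma(X_{\varepsilon})$ are those with index in
$\pi(\varepsilon)$. So $\pi$ maps edges to edges, and is an element $e$ of
$E$. The compatibility of $\varphi$ and $\pi$ means that $(\varphi,e)\in\cA$.
After composition with the inverse of this element, $\beta$ is the identity.
Then $\sigma$ preserves each $X_{\varepsilon}$ and commutes with $\Pi^Y$, so
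it is the identity, too. Thus $\alpha$ comes from $\Theta\rtimes\cA$. The
uniqueness in Lemma \ref{wreath}, used twice, shows that this group acts
faithfully.

It remains to adjust the dimension. With $w=|\Omega|^2$, we have
$\dim\Theta=141\,k$, where $k$ is the number of vertices plus $w$ times the
number of edges. Start from a graph as in Fact \ref{frucht}. For $v\ge7$,
three paths of lengths $1$, $2$ and $v-4$ with a common end form a tree with
$v$ vertices and no non-trivial automorphism. Adding such trees as new
components, with large and distinct values of $v$, does not change the
automorphism group. Each of them increases $k$ by $(w+1)v-w$, which is
congruent to $1$ modulo $w+1$. By adding between $1$ and $w+1$ trees, and
varying the size of the last one, we reach every sufficiently large $k$. \qed

For the trivial group $\Gamma$, Proposition \ref{cut} gives
$\Out(\Theta)\simeq E$, and $\Theta$ has trivial centre. This already answers
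the question in \cite{S06}.

\subsection{The classification}

A translation by $t$ normalizes a Bieberbach group if and only if
$ht\equiv t$ modulo the lattice, for all $h$ in the point group. This is the
congruence that appears in \cite[Sec.\ 3.1]{BR} for a single matrix. A
$p$-group always admits non-trivial solutions, whatever the (non-zero) lattice
is. For non-primary modules, they can be avoided.

\begin{lemma}\label{saturate}
Let $\Gamma$ be a Bieberbach group with point group $H$, such that
$V=V(\Gamma)$ is non-primary, and let $m\ge3$. Then $\Gamma$ has a
characteristic subgroup $N\subset m\,L(\Gamma)$ of finite index such that, for
$t\in V$,
\begin{equation}\label{no-trans}
   (\Id-h)\,t\in N \mbox{ for all } h\in H
   \quad\Longrightarrow\quad t\in N\, .
\end{equation}
Moreover, $\Gamma/N$ has trivial centre.
\end{lemma}

{\sc Proof}: Put $L_0=L(\Gamma)$ and
$L_{i+1}=\{t\in V\mid (\Id-h)t\in L_i \mbox{ for all } h\in H\}$. This is an
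ascending chain of $\Aut(\Gamma)$-invariant subgroups of $V$. For a prime $p$,
let $H_p$ be the normal subgroup generated by the elements of order prime to
$p$. As $H/H_p$ is a $p$-group and $V$ is non-primary, $H_p$ fixes no non-zero
vector.

Let $t\in L_i$ have $p$-power order modulo $L_0$. Its class generates a finite
$H$-module of $p$-power order, on which each $\Id-h$ is nilpotent. So every
$h$ acts with $p$-power order on this module, and $H_p$ fixes the class of
$t$. From $\sum_{h\in H_p}ht=0$ we get $|H|\,t\in L_0$. This holds for all
$p$, so $L_i\subset|H|^{-1}L_0$, and $L_i=L_{i+1}$ for some $i$. Then
$N=m\,|H|\,L_i$ lies in $mL_0$ and satisfies (\ref{no-trans}).

An element of $\Gamma$ that is central modulo $N$ acts trivially on
$L_0/mL_0$. It is a translation by Minkowski's lemma, and lies in $N$ by
(\ref{no-trans}). \qed

\begin{theorem}\label{main}
For a group $\Delta$, the following assertions are equivalent.
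\begin{itemize}
\item[$(a)$] $\Delta\simeq\Out(\Gamma)$ for some Bieberbach group $\Gamma$.
\item[$(b)$] $\Delta$ is of congruence type.
\item[$(c)$] In every sufficiently large dimension, there is a closed flat
  manifold $M$ whose fundamental group has trivial centre and which satisfies
  $\Aff(M)\simeq\Delta$.
\end{itemize}
\end{theorem}

{\sc Proof}: In view of Fact \ref{bieb} and Lemma \ref{necessary}, we only
have to derive $(c)$ from $(b)$. Let $H$, $\theta$, $\Delta_0$ and $m$ be as
in (\ref{theta}).

We may assume that the $H$-module $\QQ^n$ is non-primary. If it is not, we
replace $H$ by $H\times\Sym(3)$, acting on $\ZZ^n\otimes\Lambda_3$, which is
non-primary by (R2). The map $g\mapsto g\otimes\Id$ takes the old normalizer
into the new one. Since $\QQ\otimes\Lambda_3$ is absolutely simple, it
identifies the two centralizers, and also their subgroups $\cS_m$.

{\em Step 1: The embedding.} The group
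$$ \hD \; = \; \{\, (\delta,g)\in\Delta\times\cN(H) \mid
      \theta(\delta)=gH \,\} $$
acts on $\ZZ^n$ through $g$, and contains $H$ as a normal subgroup with
quotient $\Delta$. Its elements with $\delta\in\Delta_0$ and $g\in\cS_m(H)$
form a normal subgroup $U\simeq\cS_m(H)$ of finite index. This subgroup
commutes with $H$ and meets it trivially, so $H$ embeds into $Q=\hD/U$.

By Proposition \ref{cover}, we can write $Q=B/B_0$ with a Bieberbach group $B$
and a rigid $B_0$. Using the fibre product over $Q$, we put
$$ \tG \; = \; \ZZ^n\rtimes(\hD\times_Q B)\, , $$
and we let $\Gamma$ be the kernel of the natural epimorphism $\tG\to\Delta$.
Then $\Gamma\simeq\ZZ^n\rtimes B_H$, where $B_H$ is the preimage of $H$ in
$B$. So $\Gamma$ is a Bieberbach group, with
$$ L(\Gamma)=\ZZ^n\times L(B_0)\, , \qquad V(\Gamma)=\QQ^n\oplus V(B_0)\, , $$
and $V(\Gamma)$ is non-primary.

The group $\tG$ acts faithfully on $\Gamma$ by conjugation. Indeed, let
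$(t,d,b)$ centralize $\Gamma$. Then $b$ centralizes $B_0$, so it is an element
of $L(B)$ that is fixed by $B_0$, and thus $b=1$. Consequently, $d$ lies in
$U$ and acts trivially on $\ZZ^n$, so $d=1$. Finally, $t$ is fixed by $H$, so
$t=0$.

{\em Step 2: A congruence property.} Choose $N\subset mL(\Gamma)$ as in Lemma
\ref{saturate}. We claim that every $\varphi\in\Aut(\Gamma)$ that is trivial
on $\Gamma/N$ comes from $\tG$. The restriction of $\varphi$ to $L(\Gamma)$
commutes with the point group of $\Gamma$, and is congruent to $\Id$ modulo
$m$. As it commutes with the action of $B_0$, it preserves both summands of
$V(\Gamma)$. On $V(B_0)$, it has finite order by rigidity, and is the identity
by Minkowski's lemma. On $\ZZ^n$, it is some $u\in\cS_m(H)$ with
$(u-\Id)\ZZ^n\subset N$.

The corresponding element of $U\subset\tG$ acts on $\ZZ^n\rtimes B_H$ by
$(t,b)\mapsto(ut,b)$, which is trivial modulo $N$. After dividing by it, we
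may assume that $\varphi$ is the identity on $L(\Gamma)$. By Fact \ref{bieb},
$\varphi$ is then conjugation by a translation $t\in V(\Gamma)$. Triviality
modulo $N$ and (\ref{no-trans}) give $t\in N$, which proves the claim.

{\em Step 3: Removing the surplus.} Let $\psi:\tG\to\Aut(\Gamma/N)$ be given
by conjugation, and let $E$ be its image. Since $\Gamma/N$ has trivial centre,
the restriction of $\psi$ to $\Gamma$ has kernel $N$. We apply Proposition
\ref{cut} to this restriction. The homomorphism
$$ \tG \longrightarrow \cA\, , \qquad g\longmapsto (c_g,\psi(g))\, , $$
is injective by Step 1. For surjectivity, it suffices to consider elements
$(\varphi,1)\in\cA$. Here $\psi\circ\varphi=\psi$, so $\varphi$ is trivial on
$\Gamma/N$. By Step 2, $\varphi=c_g$ for some $g\in\tG$, and then $\psi(g)=1$.
We conclude that
\begin{equation}\label{final-aut}
   \Aut(\Gamma^*) \; = \; \Theta\rtimes\tG\, ,
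\end{equation}
where conjugation embeds $\Gamma^*=\Theta\rtimes\Gamma$ in the obvious way. So
$\Gamma^*$ has trivial centre, and
$\Out(\Gamma^*)\simeq\tG/\Gamma\simeq\Delta$.

The dimension of $\Gamma^*$ is $\dim\Gamma+141\,k$, where $k$ is any
sufficiently large integer. Let $B_2$ be the $2$-block of dimension $403$,
which is itself rigid by (R2). In Step 1, we may replace $B$ and $B_0$ by
their products with $B_2^{\,j}$, for $0\le j\le140$. As $403$ and $141$ are
coprime, $\dim\Gamma$ then runs through all residues modulo $141$. \qed

\begin{theorem}\label{finite}
Let $G$ be a finite group. In every sufficiently large dimension, there is a
closed flat Riemannian manifold $M$, whose fundamental group has trivial
centre, such that
$$ {\rm Isom}(M) \; = \; \Aff(M) \; \simeq \; \Out(\pi_1(M)) \; \simeq \; G $$
and such that this group acts freely on $M$.
\end{theorem}

{\sc Proof}: Follow the previous proof with $\Delta=G$ and $n=0$. Then
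$\tG=B$, so the affine normalizer (\ref{final-aut}) of $\Gamma^*$ is
torsion-free, and contains $\Gamma^*$ with finite index. Its linear parts form
a finite group. If we choose an inner product that is invariant under them,
all affine symmetries of $M$ are isometries.

A symmetry of $M$ with a fixed point lifts to an element of the normalizer
with a fixed point. A positive power of this lift lies in $\Gamma^*$, which
acts freely. So the lift has finite order, and is trivial. \qed

There are only finitely many Bieberbach groups in each dimension. In contrast
to the hyperbolic case, the lower bound for the dimension must therefore
depend on $G$.

\subsection{Virtually Abelian symmetry groups}

We now make Theorem \ref{main} explicit in the situation closest to \cite{BR}.
Let $\zeta$ be a root of unity whose order is $1$ or a prime. Let
$\Delta'\subset\Delta$ be a subgroup of finite index that acts on $\QQ(\zeta)$
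by multiplication, through an epimorphism $\Delta'\to\langle\zeta\rangle$. We
call the induced module
$$ \Ind_{\Delta'}^{\Delta}\,\QQ(\zeta) $$
an {\em elementary\/} $\Delta$-module. For $\zeta=\pm1$, the direct sums of
such modules are precisely the representations by signed permutation matrices.

\begin{theorem}\label{solv}
A virtually solvable group $\Delta$ satisfies the conditions of Theorem
$\ref{main}$ if and only if it is finitely generated and virtually Abelian,
and $V(\Delta)$ is a direct sum of elementary modules.
\end{theorem}

{\sc Proof}: Let $\Delta$ be of congruence type. It acts on $\cZ=\cZ(H)$
through $\theta$ and conjugation. By Fact \ref{central}, the preimage $A$ of
$\cS_m(H)\cap\cZ$ in $\Delta_0$ is a normal subgroup of finite index in
$\Delta$. As a $\Delta$-module, it is isomorphic to a torsion-free subgroup of
finite index in $\OO_{\cZ}^{\times}$. So $\Delta$ is finitely generated and
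virtually Abelian, and $V(\Delta)$ is the kernel of $\QQ[J]\to\QQ[I]$, in the
notation of Fact \ref{dirichlet}.

Let $K$ be a factor of $\cZ$, with stabilizer $\Delta'$ in $\Delta$. The
Abelian group $\Gal(K/\QQ)$ permutes the Archimedean places of $K$
transitively. Hence they all have the same stabilizer $\Delta''$ in $\Delta'$,
and $\Delta'/\Delta''$ is Abelian. The orbit of $K$ thus contributes some
copies of the elementary module $\QQ[\Delta/\Delta'']$ to $V(\Delta)$,
together with the kernel of
$$ \QQ[\Delta/\Delta''] \longrightarrow \QQ[\Delta/\Delta']\, . $$
Choose a chain $\Delta''=D_0\subset D_1\subset\dots\subset D_r=\Delta'$ in
which $D_i/D_{i-1}$ has prime order $p_i$. This kernel is the direct sum of
the kernels of the maps $\QQ[\Delta/D_{i-1}]\to\QQ[\Delta/D_i]$. These are the
elementary modules $\Ind_{D_i}^{\Delta}\QQ(\zeta_i)$, with $\zeta_i$ of order
$p_i$.

For the converse, consider one summand $\Ind_{\Delta'}^{\Delta}\QQ(\zeta)$ of
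$V(\Delta)$. Let $p$ be the order of $\zeta$ if $\zeta\neq1$, and $p=2$
otherwise. Choose a prime $\ell\equiv1\bmod 2p$ and a primitive $\ell$-th root
of unity $\xi$. The subfield $K$ of degree $p$ of $\QQ(\xi)$ is real. The
finite group
$$ H_K \; = \; \langle\xi\rangle\rtimes\Gal(\QQ(\xi)/K) $$
acts on the lattice $\ZZ[\xi]$. The centralizer of multiplication by $\xi$ is
$\ZZ[\xi]^{\times}$, as in the cyclotomic examples of \cite{BR}, and so
$\cS(H_K)=\OO_K^{\times}$. The Galois group of $\QQ(\xi)$ normalizes $H_K$,
which gives a homomorphism $\Gal(K/\QQ)\to\cN(H_K)/H_K$. Let $\Delta'$ act on
$K$ through an isomorphism $\langle\zeta\rangle\simeq\Gal(K/\QQ)$ if
$\zeta\neq1$, and trivially otherwise. In both cases, Fact \ref{dirichlet}
shows that $\QQ\otimes\OO_K^{\times}\simeq\QQ(\zeta)$ as $\Delta'$-modules.

Take one copy of $\ZZ[\xi]$ and $H_K$ for each coset of $\Delta'$, and do this
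for each summand of $V(\Delta)$. Let $H$ be the product of all these finite
groups, acting on the direct sum of the lattices. The summands span pairwise
non-isomorphic simple $H$-modules, so $\cS(H)$ is the product of the
corresponding groups $\OO_K^{\times}$. A choice of coset representatives gives
a homomorphism from $\Delta$ to
$\Gal(K/\QQ)^{\Delta/\Delta'}\rtimes\Sym(\Delta/\Delta')$ for each summand.
Together, they define a homomorphism $\alpha:\Delta\to\cN(H)/H$ with finite
image, for which $\QQ\otimes\cS(H)\simeq V(\Delta)$.

Let $A\subset\ker\alpha$ be a free Abelian normal subgroup of finite index in
$\Delta$. Clearing denominators, we find an equivariant embedding
$\iota:A\to\cS_3(H)$ whose image has finite index. Let $T$ be a transversal of
$A$. For $\delta\in\Delta$ and $t\in T$, write $\delta t=a(\delta,t)\,t'$ with
$a(\delta,t)\in A$ and $t'\in T$. In additive notation,
$f(\delta)=\sum_{t\in T}a(\delta,t)$ satisfies
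$$ f(\delta\delta')=f(\delta)+\delta\cdot f(\delta')
   \qquad\mbox{and}\qquad f(a)=|T|\,a \quad (a\in A)\, . $$
Therefore $\theta(\delta)=\iota(f(\delta))\,\alpha(\delta)$ defines a
homomorphism to $\cN(H)/H$. It maps $A$ isomorphically onto a subgroup of
finite index in $\cS_3(H)$, which contains some $\cS_m(H)$ by Fact
\ref{chevalley}. With $\Delta_0=A\cap\theta^{-1}(\cS_m(H))$, we see that
$\Delta$ is of congruence type. \qed

If $\Delta$ acts on $V(\Delta)$ through a group of order at most $2$, the
condition holds automatically. So we have

\begin{coro}\label{abelian}
Every finitely generated group with an Abelian subgroup of index at most $2$
is the full affine symmetry group of a closed flat manifold. \qed
\end{coro}

By \cite[Thm.\ 1]{BR}, this includes the symmetry groups and the reversing
symmetry groups of all toral automorphisms with simple spectrum. The
obstruction first appears in rank two.

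\begin{coro}\label{plane}
A plane crystallographic group is the outer automorphism group of a Bieberbach
group if and only if it is not one of\/ {\rm p3m1}, {\rm p31m}, {\rm p6} and
{\rm p6m}.
\end{coro}

{\sc Proof}: A sum of elementary modules of dimension $2$ is either a
representation by signed permutation matrices, or it is $\QQ(\zeta)$ with
$\zeta$ of order $3$ and $\Delta'=\Delta$. So the admissible point groups are
the subgroups of the symmetry group of the square, and $C_3$. This excludes
the point groups $D_3$, $C_6$ and $D_6$, which belong to the four groups
listed. \qed

\section{Complements and open questions}\label{further}

We close with two consequences of Theorem \ref{main}, and with the limitations
of the construction.

\subsection{The groups $\GL(n,\ZZ)$ and $\PGL(n,\ZZ)$}

The choices $H=\{\Id\}$ and $H=\{\pm\Id\}$ show that $\GL(n,\ZZ)$,
$\PGL(n,\ZZ)$ and their congruence subgroups are of congruence type. Each of
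them is thus the {\em full\/} affine symmetry group of a flat manifold,
whereas the torus also admits its translations. For $n\ge3$, this applies to
all subgroups of finite index, by the congruence subgroup theorem
\cite{BLS,Mennicke}. In general, however, being of congruence type is not a
commensurability invariant, since $\ZZ^2$ has this property and p6 does not.

\subsection{Flat orbifolds}

The proof of Lemma \ref{necessary} does not use the absence of torsion, and
applies to every crystallographic group. By Theorem \ref{main}, the outer
automorphism group of any crystallographic group is therefore also that of a
Bieberbach group with trivial centre.

\subsection{Dimensions and point groups}

The dimensions produced by Proposition \ref{cut} are very large, and we have
made no attempt to reduce them. We do not know the least dimension in which a
given finite group occurs. Also, all our point groups involve $M_{11}$. It
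would be interesting to know which of the groups in Theorem \ref{main} can be
realized with a solvable point group.

\end{document}
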